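\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}[1]{\mathbf E\left[#1\right]}
\newcommand{\e}{\mathbf E}
\newcommand{\p}[1]{\mathbf P\left(#1\right)}
\newcommand{\I}[1]{\mathbf 1_{[#1]}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{\bf Total Progeny at Criticality: a First Moment Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be the total progeny of a branching random walk whose particles are killed below zero, in the critical case where the front of the un-killed process has zero speed. Addario-Berry and Broutin proved Aldous' conjecture that $\E{Z}<\infty$ and $\E{Z\log Z}=\infty$, the latter under a logarithmic moment condition on the offspring distribution. We give a short proof which requires only that the offspring distribution have finite mean. It consists of three first moment computations and the inequality $\log t\le t$.
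\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mathcal T$ be a Galton--Watson tree with root $\varnothing$ and offspring distribution $B$, and assume that $m=\e B$ satisfies $1<m<\infty$. Independently of the tree, label the edges with independent copies of a real random variable $X$. The \emph{position} $S_u$ of a particle $u\in\mathcal T$ is the sum of the labels on the path from the root to $u$; in particular $S_\varnothing=0$. A particle is \emph{living} if its own position and those of all its ancestors are non-negative. Denote the set of living particles by $\mathscr L$, and define the total progeny and the maximum position by
\[
Z=|\mathscr L|\qquad\mbox{and}\qquad M=\sup\{S_u:u\in\mathscr L\}.
\]
The root is living, so $Z\ge1$ and $M\ge0$.

We call this killed branching random walk \emph{critical} if there is $\lambda^\star>0$ such that
\begin{equation}\label{eq:critical}
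m\,\e\big[e^{\lambda^\star X}\big]=1\qquad\mbox{and}\qquad \e\big[Xe^{\lambda^\star X}\big]=0 .
\end{equation}
Addario-Berry and Broutin \cite{AB} define criticality in terms of $\Lambda(\lambda)=\log\e[e^{\lambda X}]$: they ask that $\Lambda'(\lambda^\star)=0$ and $\lambda^\star\Lambda'(\lambda^\star)-\Lambda(\lambda^\star)=\log m$ at some point $\lambda^\star>0$ in the interior of $\{\Lambda<\infty\}$. This is (\ref{eq:critical}) together with the interior point condition, which we shall not need.

Aldous \cite{Aldous} conjectured that at criticality $Z$ is integrable but $Z\log Z$ is not. The main theorem of \cite{AB} establishes the first assertion in general, and the second when $\e[B\log^8B]<\infty$. We prove both without that hypothesis.

\begin{thm}\label{thm:main}
The total progeny of every critical killed branching random walk satisfies $\E{Z}<\infty$ and $\E{Z\log Z}=\infty$.
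\end{thm}

\paragraph{Remarks.}
That $\e B<\infty$ should suffice was predicted in \cite{AB}, in the remarks following Theorem~1 there. The proof below makes no distinction between lattice and non-lattice steps. Apart from elementary facts about expectations and martingales, it takes only one result for granted: a non-degenerate random walk with mean zero almost surely takes a negative value.

\medskip
\noindent\textsc{An outline of the argument.}
As was recognized in \cite{AB}, the divergence of $\E{Z\log Z}$ is caused by rare particles that climb high and then leave many living descendants. We do not estimate the probability of this scenario, and look instead at the mixed moment $\E{ZM}$. Taking $\lambda^\star=1$ and applying $\log t\le t$ to $t=e^{M/2}/Z$ gives, when $Z$ and $M$ are finite,
\begin{equation}\label{eq:young}
ZM\le 2Z\log Z+2e^{M/2}.
\end{equation}
A union bound shows that $e^{M/2}$ is integrable, so it is enough to prove that $\E{ZM}=\infty$. Now $ZM$ is a sum with one term $M$ for each living particle $u$, and this term is at least the highest position on the path from the root to $u$. After this replacement each term depends on a single branch, and the expected value of the sum can be read off a single random walk.

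\medskip
\noindent\textsc{Background and related work.}
Pemantle \cite{Pemantle} used generating functions to find the asymptotics of $\p{Z=n}$ for steps in $\{-1,+1\}$. The proof of the conjecture in \cite{AB} combines precise large deviations, two-barrier ballot theorems and size-biased trees; it bounds from below both $\p{M=k}$ and the expected progeny given this event. For deterministic $B$, A\"{\i}d\'ekon \cite{Aidekon} showed that $\p{Z>n}$ has order $1/(n\log^2n)$. His argument, the shortest earlier route to the conjecture for general steps that we know of, rests on overshoot estimates and on the second moments of the numbers of particles leaving a strip through either side. A\"{\i}d\'ekon, Hu and Zindy \cite{AHZ} obtained an asymptotic equivalent for $\p{Z>n}$, allowing dependent steps, under assumptions that include $\e[B^\alpha]<\infty$ for some $\alpha>2$; they also settled the subcritical case. For branching Brownian motion, the analogue of Theorem~\ref{thm:main} goes back to Neveu \cite{Neveu}, and tail asymptotics are due to Maillard \cite{Maillard}. Where they apply, these tail estimates say more than Theorem~\ref{thm:main}. We recover neither them nor the lower bound on $\p{M=k}$ from \cite{AB}.

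Our tools are all standard. Lemma~\ref{lem:transfer} is the many-to-one formula, which goes back at least to Kahane and Peyri\`ere \cite{KP}; see \cite{Shi} for an account. The tail bound in Lemma~\ref{lem:max} is well known, and appears in \cite{AB} with a different proof. Inequality (\ref{eq:young}) is a form of Young's inequality, familiar from the proof of Doob's $L\log L$ maximal inequality \cite[Chapter VII]{Doob}. What is new, to our knowledge, is the reduction to $\E{ZM}$. It removes the need for second moments, for ballot or overshoot estimates, and for any control of the subtrees hanging off a branch.

\medskip
\noindent\textsc{Organization of the paper.}
Section~\ref{sec:tilt} passes from the tree to a centered random walk, and Section~\ref{sec:walk} states the two properties of this walk that we use. Section~\ref{sec:max} bounds the maximum, and Section~\ref{sec:progeny} deduces Theorem~\ref{thm:main}. The two random walk lemmas are proved in Section~\ref{sec:proofs}.

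\section{An exponential change of measure}\label{sec:tilt}

Replacing $X$ by $\lambda^\star X$ does not change $\mathscr L$, so \emph{we take $\lambda^\star=1$ in the rest of the paper}. By (\ref{eq:critical}), the formula $\p{Y\in dx}=m e^{x}\,\p{X\in dx}$ defines the law of a random variable $Y$, and
\begin{equation}\label{eq:Y}
\E{Y}=0,\qquad \E{e^{-Y}}=m\in(1,\infty).
\end{equation}
Let $(\tilde S_n)_{n\ge0}$ be a random walk with step $Y$ and $\tilde S_0=0$, and set
\[
\tau=\inf\{n\ge1:\tilde S_n<0\}\qquad\mbox{and}\qquad H_n=\max_{0\le i\le n}\tilde S_i .
\]
Write $\mathscr L_n$ for the set of living particles in generation $n$. For $u\in\mathscr L_n$, let $\varnothing=u_0,u_1,\dots,u_n=u$ be the path from the root to $u$.

\begin{lem}\label{lem:transfer}
For every $n\ge0$ and every measurable $F:\mathbb R^{n+1}\to[0,\infty)$,
\[
\e\bigg[\sum_{u\in\mathscr L_n}F(S_{u_0},\dots,S_{u_n})\bigg]
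=\E{F(\tilde S_0,\dots,\tilde S_n)\,e^{-\tilde S_n}\I{\tau>n}}.
\]
\end{lem}
\begin{proof}
Generation $n$ of $\mathcal T$ has expected size $m^n$, and the labels are independent of the tree. With $s_i=x_1+\dots+x_i$, the left-hand side is therefore
\[
\int F(s_0,\dots,s_n)\,\I{s_0,\dots,s_n\ge0}\prod_{i=1}^n m\,\p{X\in dx_i}.
\]
Substituting $m\,\p{X\in dx_i}=e^{-x_i}\,\p{Y\in dx_i}$ gives the right-hand side.
\end{proof}

\section{Two sums along a random walk}\label{sec:walk}

The next two lemmas depend only on (\ref{eq:Y}). They correspond to the two assertions of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:finite}
We have $\displaystyle\sum_{n\ge0}\E{e^{-\tilde S_n}\I{\tau>n}}<\infty$.
\end{lem}

\begin{lem}\label{lem:infinite}
We have $\displaystyle\sum_{n\ge0}\E{H_n\,e^{-\tilde S_n}\I{\tau>n}}=\infty$.
\end{lem}

\section{An upper bound for the maximum}\label{sec:max}

\begin{lem}\label{lem:max}
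For all $x\ge0$ we have $\p{M>x}\le e^{-x}$. Consequently $\e[e^{M/2}]\le2$.
\end{lem}
\begin{proof}
If $M>x$, then some living particle lies above $x$ while none of its strict ancestors does. Let $\sigma=\inf\{n:\tilde S_n>x\}$. By Lemma~\ref{lem:transfer}, the expected number of such particles is
\[
\sum_{n\ge0}\E{\I{\sigma=n}\,e^{-\tilde S_n}\I{\tau>n}}\le e^{-x}\sum_{n\ge0}\p{\sigma=n}\le e^{-x}.
\]
This proves the tail bound, and then $\e[e^{M/2}]=1+\int_1^\infty\p{M>2\log t}dt\le1+\int_1^\infty t^{-2}\,dt=2$.
\end{proof}

\section{The total progeny: Proof of Theorem~\ref{thm:main}}\label{sec:progeny}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:transfer} with $F=1$ and Lemma~\ref{lem:finite},
\[
\E{Z}=\sum_{n\ge0}\E{e^{-\tilde S_n}\I{\tau>n}}<\infty .
\]
The ancestors of a living particle are living, so $M\ge\max_{0\le i\le n}S_{u_i}\ge 0$ for every $u\in\mathscr L_n$. Summing over all living particles and using Lemmas~\ref{lem:transfer} and~\ref{lem:infinite}, we get
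\[
\E{ZM}\ge\sum_{n\ge0}\e\bigg[\sum_{u\in\mathscr L_n}\max_{0\le i\le n}S_{u_i}\bigg]
=\sum_{n\ge0}\E{H_n\,e^{-\tilde S_n}\I{\tau>n}}=\infty .
\]
Both $Z$ and $M$ are almost surely finite, so (\ref{eq:young}) applies. Together with Lemma~\ref{lem:max}, it yields
\[
\infty=\E{ZM}\le2\,\E{Z\log Z}+4. \qedhere
\]
\end{proof}

\paragraph{Remark.}
The law of the branching random walk entered only through Lemma~\ref{lem:transfer}, so independence between siblings is not needed. Suppose that each particle independently places its children, relative to itself, according to a copy of a point process with intensity measure $\nu$. If $1<\nu(\mathbb R)<\infty$, $\int e^x\,\nu(dx)=1$ and $\int xe^x\,\nu(dx)=0$, then the same proof applies with $\nu(dx)$ in place of $m\,\p{X\in dx}$, and Theorem~\ref{thm:main} remains true.

\section{Proofs of the random walk lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
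Since $\e[e^{-Y}]>1$, monotone convergence provides a constant $K\ge1$ such that the function $g(y)=\min\{e^{-y},K\}$ satisfies $\delta:=\E{g(Y)}-1>0$. For $x\ge0$ and $y\in\mathbb R$ we have $g(x)=e^{-x}$ and $g(x+y)\ge e^{-x}g(y)$, whence
\[
\E{g(x+Y)}-g(x)\ge\delta e^{-x}.
\]
On the event $\{\tau>n\}$ we may apply this with $x=\tilde S_n$, conditionally on the first $n$ steps. Thus
\[
\E{g(\tilde S_{(n+1)\wedge\tau})}-\E{g(\tilde S_{n\wedge\tau})}\ge\delta\,\E{e^{-\tilde S_n}\I{\tau>n}}.
\]
The left-hand sides telescope and $0\le g\le K$, so the sum in the lemma is at most $K/\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:infinite}]
By (\ref{eq:Y}), the step $Y$ has mean zero and is not almost surely zero. Hence $\tau<\infty$ almost surely \cite[Section XII.2]{Feller}. Let $H=H_{\tau-1}$ be the greatest height reached before time $\tau$.

We first check the classical fact that $\E{H}=\infty$. Suppose that $\E{H}<\infty$. The stopped walk $(\tilde S_{n\wedge\tau})_{n\ge0}$ is a martingale started at zero, so the non-negative variables $H-\tilde S_{n\wedge\tau}$ all have mean $\E{H}$. Fatou's lemma gives $\e[H-\tilde S_\tau]\le\E{H}$, which is impossible because $\tilde S_\tau<0$.

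Next, Markov's inequality and (\ref{eq:Y}) give $\p{x+Y<0}=\mathbf P(e^{-Y}>e^x)\le me^{-x}$ for every $x$. Conditioning on the first $n$ steps of the walk, we conclude that
\[
\infty=\E{H}=\sum_{n\ge0}\E{H_n\I{\tau=n+1}}\le m\sum_{n\ge0}\E{H_n\,e^{-\tilde S_n}\I{\tau>n}}. \qedhere
\]
\end{proof}

\end{document}
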